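# Real nodes of rational quartic spectrahedra: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helsø and Ranestad found necessary conditions on the real singularities of the symmetroid that bounds a rational quartic spectrahedron in 3-space. We give a short, self-contained proof of their theorem. The main tools are Schur complements, Bézout's theorem for two conics and the Cauchy–Schwarz inequality. The same method excludes the one configuration for which they had no example, as they conjectured.

## 1 Introduction

A spectrahedron is the feasible set of a semidefinite program. We consider those given by a matrix
$$A(x):=A_0x_0+A_1x_1+A_2x_2+A_3x_3,$$
where the $A_i$ are real symmetric $(4\times4)$-matrices and $A(e)$ is positive definite for some $e\in\mathbb R^4$. The *quartic spectrahedron* of $A$ consists of the points $x\in\mathbb{RP}^3$ at which $A(x)$ is semidefinite. The determinant $f:=\det A$ defines the *complex symmetroid* $X\subset\mathbb{CP}^3$, whose real points form the *spectrahedral symmetroid* $S$.

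We attribute the rank and the definiteness of $A(x)$ to the point $x$. Thus a point of $S$ is on the boundary of the spectrahedron if it is semidefinite, and outside the spectrahedron if it is indefinite. By a *node* we mean an ordinary double point of $X$ that has rank 2. In particular, a node is an isolated point of $\operatorname{Sing}X$. The forms $q_x(y):=yA(x)y^T$ define a *web of quadrics*, and their common zeros are its *basepoints*.

A general quartic symmetroid has ten nodes and is birational to a K3 surface. Degtyarev and Itenberg [DI] determined how many of the nodes can be real and how many can be semidefinite. Ottem, Ranestad, Sturmfels and Vinzant [ORSV] gave a second proof. Rational symmetroids have worse singularities, and Helsø [He17] sorted them into families. The following types, labeled as in [HR], describe the general members of the families that concern us.

**Definition 1.1.** Let $X$ be rational, and so irreducible. It is of type

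- **A** if it has a triple point and six nodes;
- **B** if it has a tacnode and six nodes, and the web has two basepoints;
- **C** if it is singular along a smooth conic and has four nodes, and the web has four basepoints, which are linearly independent;
- **D** if it has rank 2 along a line and has six nodes, and the web has four basepoints, which are coplanar;
- **F** if it has two nodes and is singular along two lines, generically of rank 3, that meet in a rank-2-point.

The numbers are exact, and any further singularities are isolated rank-3-points. All we use about a tacnode is that it is a double point whose tangent cone is a double plane. The remaining type E has a single singular line, generically of rank 3. It is never spectrahedral, by Lemma 2.1 below.

**Theorem 1.2** (Helsø–Ranestad [HR, Theorem 1.7]). *Let $S$ be a spectrahedral symmetroid such that $X$ is rational. Write $a$ for the number of real nodes, and $b\le a$ for the number of nodes on the boundary of the spectrahedron. According to the type of $X$, the following holds.*

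**A.** *The triple point is on the boundary of the spectrahedron, and $a\in\{0,2,4,6\}$.*

**B.** *The tacnode is real, and lies either (B.1) on the boundary of the spectrahedron or (B.2) outside the spectrahedron. Moreover, $b\in\{0,2,4\}$ and $a-b\in\{0,2\}$.*

**C.** *There are three possibilities:*

- *(C.1) the conic has real points, all on the boundary of the spectrahedron, and $(a,b)$ is $(2,0)$, $(2,2)$ or $(4,2)$;*
- *(C.2) the conic has real points, all outside the spectrahedron, and $(a,b)$ is $(2,2)$ or $(4,4)$;*
- *(C.3) the conic has no real points, and $(a,b)=(2,2)$.*

**D.** *The line is real, has rank 2 everywhere and misses the spectrahedron. Moreover, $b\in\{0,2,4\}$ and $a-b\in\{0,2\}$.*

**F.** *The two lines are complex conjugates. Their common point lies either (F.1) on the boundary of the spectrahedron or (F.2) outside the spectrahedron. Moreover, $a=b\in\{0,2\}$.*

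The proof in [HR] is the only earlier one that we know. For type B it relies on an analysis in [He17] of two fourfolds in $\mathbb{CP}^7$, and for type F on results in [He19] about a symmetroid in $\mathbb{CP}^5$. We replace both by one lemma on a block matrix (Lemma 2.3). For type C it uses the classification of real cyclides [Jes, CDH], together with two discriminant computations on generic normal forms, due to Stevens. We obtain all three subcases by comparing three real numbers (Proposition 2.5). No genericity argument is needed, and we assume no result from these papers.

Section 2 proves Theorem 1.2. The examples in [HR, Section 3] realize every case that the theorem allows, except type D with $(a,b)=(0,0)$. Helsø and Ranestad conjectured that this case is impossible, and we confirm this in Section 3.

**Theorem 1.3.** *A spectrahedral symmetroid of type D has at least two real nodes.*

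The wording of [HR, Conjecture 1.8] also covers more degenerate surfaces, which we do not discuss.

**Acknowledgements.** Several ideas below are borrowed. Sorting pairs of planes by the basepoints they contain comes from [He17] and [HR], and Lemma 2.4 adapts [He17, Section 4]. The block matrix in Lemma 2.3 is used in [HR] to construct examples and to degenerate type B to type F. The two normalizations before Proposition 2.5, and the idea of playing the reality conditions against each other, are from Stevens's proof of [HR, Proposition 2.8]. Type A is treated essentially as in [HR].

## 2 Real singularities

Throughout, $X$ is of one of the five types and $A(e)$ is positive definite. Since $X$ has a node, it is not a cone, so the $A_i$ are linearly independent. Since $X$ is irreducible, it contains no plane.

We use two standard facts. The first is Jacobi's formula $\partial f/\partial x_i=\operatorname{tr}(A_i\operatorname{adj}A(x))$. It shows that points of rank at most 2 are singular. At a rank-3-point with kernel vector $y$, the adjugate is a nonzero multiple of $y^Ty$. Such a point is therefore singular exactly when $y$ is a basepoint (cf. [Wal, Lemma 1.1]).

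The second is the Schur complement. If $T$ is an invertible $(2\times2)$-block of a symmetric matrix, then
$$\operatorname{rank}\begin{bmatrix}T&M\\M^T&R\end{bmatrix}=2\iff R=M^TT^{-1}M.\tag{2.1}$$
In that case the matrix is congruent to $T\oplus0$. If it is real, it is then semidefinite exactly when $T$ is definite.

The next lemma is also well known (cf. [ORSV, Proposition 4.5]).

**Lemma 2.1.** *The multiplicity of $X$ at a real point $x$ equals the corank $k$ of $A(x)$.*

*Proof.* Choose a basis in which $A(e)=I$ and $A(x)$ is diagonal. Then $k$ rows of $A$ vanish at $x$, so the multiplicity is at least $k$. It is at most $k$, because $f(x+\tau e)=\det(A(x)+\tau I)$ vanishes to order exactly $k$ at $\tau=0$. ∎

**Lemma 2.2.** *Suppose that $X$ has $2k$ nodes, and that they are covered by $k$ subsets of $\operatorname{Sing}X$. Suppose that each subset is stable under conjugation and is defined by two linear equations and one quadratic equation. Then the subsets are disjoint pairs of nodes, and in each pair either both nodes are real or neither is.*

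*Proof.* Each subset is the zero set of a quadratic form on a projective space of positive dimension. If it contains a node, it has an isolated point, and then it has at most two points in all. The claim follows by counting. ∎

The following lemma handles both type B and type F.

**Lemma 2.3.** *Let $o$ be a real double point of $X$ whose tangent cone is a double plane $2\Pi$. Then $\Pi$ is real, and:*

1. *$X\cap\Pi$ is a union of at most two lines, each containing at most one node;*
2. *at most four nodes lie outside $\Pi$;*
3. *a real node is semidefinite if and only if it lies outside $\Pi$.*

*Proof.* By Lemma 2.1, $o$ has rank 2. Choose real coordinates such that $o=[1:0:0:0]$ and
$$A(x)=\begin{bmatrix}T&M\\M^T&x_0B+N\end{bmatrix},$$
where $B$ is a constant invertible $(2\times2)$-matrix, the blocks $T,M,N$ are linear in $x_1,x_2,x_3$, and $T(e)=I$. The coefficient of $x_0^2$ in $f$ is $\det B\det T$. Hence $\det T=\ell^2$, where $\ell$ is an equation of $\Pi$ with $\ell(e)=1$. Write
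$$T=\begin{bmatrix}t+u&v\\v&t-u\end{bmatrix},\qquad\text{so that}\qquad t^2-u^2-v^2=\ell^2.$$
Differentiating at $e$, where $(t,u,v)=(1,0,0)$, gives $\ell=t$. Since $u$ and $v$ are real forms, it follows that $u=v=0$. Thus $T=tI$ and $\Pi=V(t)$.

(1) On $\Pi$ we have $f=(\det M)^2$. There $\det M$ is a binary quadratic form, and it is nonzero because $\Pi\not\subset X$. So $X\cap\Pi$ consists of at most two lines through $o$. Parametrize such a line, with $o$ removed, by $x_0$. As $T=0$, every $(3\times3)$-minor of $A$ has degree at most 1 in $x_0$. Therefore either at most one of these points has rank $\le2$, or the whole line is singular and contains no node.

(2) In the chart $t=1$, the rank-2-points are given by $x_0B+N=M^TM$, by (2.1). One of these three scalar equations determines $x_0$. Since $B$ is constant, eliminating $x_0$ leaves two equations of degree at most 2 in two unknowns. By Bézout's theorem, they have at most four isolated solutions.

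(3) Outside $\Pi$ the block $tI$ is definite, so a real node is semidefinite. At a semidefinite point of $\Pi$ other than $o$, the vanishing of $T$ forces $M=0$. Then the line joining the point to $o$ has rank $\le2$, so the point is not a node. ∎

Now let $X$ be of type C, with singular conic $C$. No basepoint is real, as $q_e$ is definite. After a real change of coordinates, the basepoints are $[1:\pm i:0:0]$ and $[0:0:1:\pm i]$. They are the vertices of the coordinate tetrahedron for
$$z=y_0+iy_1,\quad\bar z=y_0-iy_1,\quad w=y_2+iy_3,\quad\bar w=y_2-iy_3.$$
Hence
$$q_x=s\,z\bar z+t\,w\bar w+\alpha\,z\bar w+\bar\alpha\,\bar zw+\beta\,zw+\bar\beta\,\bar z\bar w,$$
where $s,t$ are real and $\alpha,\beta$ are complex linear forms in $x$. A bar on a form conjugates its coefficients. Define
$$\begin{aligned}
Z_0&:=V(s,\ t,\ \alpha\bar\alpha-\beta\bar\beta),\\
Z_1&:=V(\alpha,\ \bar\alpha,\ st-\beta\bar\beta),\\
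Z_2&:=V(\beta,\ \bar\beta,\ st-\alpha\bar\alpha).
\end{aligned}$$
In each case, the linear equations say that the quadric contains a given pair of opposite edges of the tetrahedron. Then $q_x$ is bilinear in two pairs of variables, and the quadratic equation says that it has rank $\le2$.

The real points of $Z_0$ are indefinite, since $A(x)$ has zero diagonal there. The real points of $Z_1$ and $Z_2$ are semidefinite, since $q_x$ is then a Hermitian form of rank 1 in $(z,\bar w)$ or $(z,w)$.

**Lemma 2.4.** *One of $Z_0,Z_1,Z_2$ equals $C$, and its two linear equations define a plane. The other two are disjoint pairs of nodes.*

*Proof.* Let $x\in\operatorname{Sing}X$. If $x$ has rank 3, it lies in the linear space $K_p$ of quadrics in the web that are singular at one of the four vertices $p$. Otherwise its quadric is a union of two planes containing all four vertices. Either the planes contain opposite edges, and $x$ lies in some $Z_j$, or one plane is a face $F$, and $x$ lies in the linear space $H_F$ of quadrics in the web that contain $F$.

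The spaces $K_p$ and $H_F$ lie in $X$, so they have dimension at most 1. Therefore $C\subset Z_j$ for some $j$. The linear equations of $Z_j$ do not both vanish identically, since the base locus contains no edge. So they define the plane of $C$. This plane is not contained in $X$, and hence $Z_j=C$.

The space $H_F$ is defined by three coefficients of $q_x$, one from each of the pairs $(s,t)$, $(\alpha,\bar\alpha)$, $(\beta,\bar\beta)$. One of the three vanishes on the plane of $C$, so $H_F$ meets this plane. A common point has rank $\le2$, and thus lies on $Z_j=C$. It follows that $H_F\cup C$ is a connected curve in $\operatorname{Sing}X$, which contains no node. All four nodes therefore lie in the two remaining sets $Z_k$, and Lemma 2.2 applies. ∎

Put $s=r+u$ and $t=r-u$. Exchanging $w$ and $\bar w$ exchanges $Z_1$ and $Z_2$, so there are two cases.

- **$C=Z_0$.** The forms $s$ and $t$ are proportional, and positive at $e$. Rescale $w$ so that $u=0$.
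- **$C=Z_2$.** The forms $\beta$ and $\bar\beta$ are proportional. Multiply $z$ by a complex number of modulus 1 so that $\beta$ is real.

In both cases $(r,u,\alpha,\beta)$ has five real coordinates left. They embed $\mathbb R^4$ in $\mathbb R^5$ as a hyperplane
$$cr=\kappa u+\operatorname{Re}(\mu\alpha)+\operatorname{Re}(\nu\beta),\tag{2.2}$$
with constants $c,\kappa\in\mathbb R$ and $\mu,\nu\in\mathbb C$. Here $\kappa=0$ in the first case, and $\nu$ is real in the second. Set $d:=c^2-\kappa^2$. The configuration is decided by the order of $d$, $|\mu|^2$ and $|\nu|^2$.

**Proposition 2.5.**

1. *$Z_1$ has a real point if and only if $d\le|\nu|^2$, and $Z_2$ has one if and only if $d\le|\mu|^2$.*
2. *If $C=Z_0$, then $Z_0$ has a real point. If $C=Z_2$, then $Z_0$ has a real point if and only if $|\nu|\le|\mu|$.*
3. *$d\le\max(|\mu|^2,|\nu|^2)$.*

*Proof.* (1) A real point of $Z_2$ has $r\ne0$. After scaling, it is a solution of (2.2) with $r=1$, $\beta=0$ and $u^2+|\alpha|^2=1$. On this sphere or circle, $\kappa u+\operatorname{Re}(\mu\alpha)$ takes exactly the real values whose square is at most $\kappa^2+|\mu|^2$. So it takes the value $c$ if and only if $d\le|\mu|^2$. The argument for $Z_1$ is the same.

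(2) After scaling, a real point of $Z_0$ is a solution of $\operatorname{Re}(\mu\alpha)=-\operatorname{Re}(\nu\beta)$ with $|\alpha|=|\beta|=1$. If $C=Z_0$, choose $\alpha$ and $\beta$ so that both sides vanish. If $C=Z_2$, then $\beta=\pm1$, and a solution exists exactly when $|\nu|\le|\mu|$.

(3) Evaluate at $e$, scaled so that $r=1$. The arguments of $z\bar w$ and $zw$ can be chosen independently. For any given $|z|$ and $|w|$, the form $q_e$ therefore takes the value
$$s|z|^2+t|w|^2-2(|\alpha|+|\beta|)\,|z||w|.$$
Positivity gives $(|\alpha|+|\beta|)^2<st=1-u^2$. With $m:=\max(|\mu|,|\nu|)$, equation (2.2) and the Cauchy–Schwarz inequality yield
$$|c|\le|\kappa||u|+m(|\alpha|+|\beta|)\le\sqrt{\kappa^2+m^2}.$$
Hence $d\le m^2$. ∎

### 2.1 Proof of Theorem 1.2

Conjugation preserves $X$ and the kind of each singularity. Note also that a set with an even number of points, stable under conjugation, has an even number of real points.

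#### 2.1.1 Type A

The triple point is unique, hence real. It has rank 1 by Lemma 2.1, so it is semidefinite. An even number of the six nodes are real.

#### 2.1.2 Type B

The tacnode is unique, hence real, and Lemma 2.3 applies to it. As there are six nodes, exactly two lie in $\Pi$ and exactly four lie outside $\Pi$. Both sets are stable under conjugation. By Lemma 2.3(3), the first has $a-b$ real points and the second has $b$. Thus $a-b\in\{0,2\}$ and $b\in\{0,2,4\}$.

#### 2.1.3 Type C

We read off the result from Lemma 2.4 and Proposition 2.5.

If $C=Z_0$, then $C$ has real points, and they are all indefinite. The nodes form the pairs $Z_1$ and $Z_2$, at least one of which is real by parts (1) and (3). This is C.2.

Let $C=Z_2$, so that the real points of $C$ are semidefinite. The pair $Z_1$ has $b$ real points, and the pair $Z_0$ has $a-b$.

- If $C$ has a real point, then $d\le|\mu|^2$. Hence $d\le|\nu|^2$ or $|\nu|^2\le|\mu|^2$, so $Z_1$ or $Z_0$ is a real pair. This is C.1.
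- If $C$ has no real point, then $|\mu|^2<d$, and part (3) gives $d\le|\nu|^2$. So $Z_1$ is a real pair and $Z_0$ is not. This is C.3.

#### 2.1.4 Type D

The base locus is finite, so no three basepoints are collinear. For the same reason, the web cuts out the whole pencil of conics through the basepoints in the plane they span. This plane is real and the pencil contains a definite form, so the pencil can be diagonalized over $\mathbb R$. Thus we may write
$$A(x)=\begin{bmatrix}\lambda_1&0&0&v_1\\0&\lambda_2&0&v_2\\0&0&\lambda_3&v_3\\v_1&v_2&v_3&v_4\end{bmatrix},\tag{2.3}$$
where the $\lambda_i$ span a 2-dimensional space of real linear forms and are positive at $e$. No two of them are proportional, since the pencil contains no double line. After permuting and rescaling the basis vectors, we may therefore assume that $\lambda_3=\lambda_1+\lambda_2$.

The real line $\Lambda:=V(\lambda_1,\lambda_2)$ has rank $\le2$, so it is the singular line of $X$. At a point of rank $\le2$ outside $\Lambda$, exactly one $\lambda_i$ vanishes. Apply (2.1) to the block $\operatorname{diag}(\lambda_j,\lambda_k)$, where $\{i,j,k\}=\{1,2,3\}$. It shows that, outside $\Lambda$, the rank-2-locus is the union of
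$$\begin{aligned}
N_1&:=V(\lambda_1,\ v_1,\ \lambda_2v_4-v_2^2-v_3^2),\\
N_2&:=V(\lambda_2,\ v_2,\ \lambda_1v_4-v_1^2-v_3^2),\\
N_3&:=V(\lambda_3,\ v_3,\ \lambda_1v_4-v_1^2+v_2^2).
\end{aligned}$$
By Lemma 2.2, these are three disjoint pairs of nodes. In particular, they miss $\Lambda$. We have $\lambda_j=\lambda_k$ on $N_1$ and $N_2$, and $\lambda_j=-\lambda_k$ on $N_3$. So the real points of $N_1\cup N_2$ are semidefinite, and those of $N_3$ are indefinite. Hence $b\in\{0,2,4\}$ and $a-b\in\{0,2\}$.

Finally, $v_1,v_2,v_3$ have no common zero on $\Lambda$, since such a point would lie in $N_1$. At each point of $\Lambda$, some principal $(2\times2)$-minor $-v_i^2$ is therefore nonzero. So $\Lambda$ has rank 2 everywhere, and its real points are indefinite.

#### 2.1.5 Type F

By Lemma 2.1, no real singular point has rank 3, so neither line is real. The lines are thus conjugate, and their common point $o$ is real. It has rank 2, so it is a double point.

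Take $o=[1:0:0:0]$ and write $f=x_0^2f_2+x_0f_3+f_4$, with each $f_k$ a form in $x_1,x_2,x_3$. Along either line, the partial derivatives of $f$ vanish for all $x_0$, and hence so do those of $f_2$. The tangent cone $V(f_2)$ is then singular along both lines, so it is twice the plane $\Pi$ that they span.

By Lemma 2.3(1), $X\cap\Pi$ is the union of the two singular lines, and so it contains no node. Lemma 2.3(3) gives $a=b$. Since there are two nodes, $a\in\{0,2\}$. This completes the proof of Theorem 1.2. ∎

## 3 Nonexistence of the missing example

*Proof of Theorem 1.3.* We keep the notation of Section 2.1.4. The five forms $\lambda_1,\lambda_2,v_1,v_2,v_3$ have no common zero, so they span all linear forms in $x$. Choose $m_i\in\mathbb R$ with
$$v_4\equiv2(m_1v_1+m_2v_2+m_3v_3)\pmod{\lambda_1,\lambda_2}.$$
For $i=1,2,3$, subtract $m_i$ times the $i$th row of (2.3) from the last row, and do the same with the columns. This preserves the shape (2.3) and turns $v_4$ into a linear form $h(\lambda_1,\lambda_2)$.

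The five forms, taken from the new matrix, identify $\mathbb{CP}^3$ with a real hyperplane
$$n_1v_1+n_2v_2+n_3v_3=g(\lambda_1,\lambda_2)$$
in $\mathbb{CP}^4$. The $n_i$ are not all zero, since $\lambda_1$ and $\lambda_2$ are independent. Consider the real binary quadratic form
$$\Delta(\lambda_1,\lambda_2):=\big(n_1^2\lambda_1+n_2^2\lambda_2+n_3^2\lambda_3\big)h-g^2.$$

At $e$ we have $\lambda_i>0$ and $h>\sum_{i=1}^3 v_i^2/\lambda_i$. By the Cauchy–Schwarz inequality,
$$g^2\le\Big(\sum_{i=1}^3 n_i^2\lambda_i\Big)\Big(\sum_{i=1}^3 \frac{v_i^2}{\lambda_i}\Big)<\Big(\sum_{i=1}^3 n_i^2\lambda_i\Big)h.$$
So $\Delta$ is positive at the point $(\lambda_1(e),\lambda_2(e))$ of the open first quadrant.

Next, fix $i$ and a real vector $(\lambda_1,\lambda_2)\neq(0,0)$ with $\lambda_i=0$. The two points of $N_i$ correspond to the solutions $(v_j,v_k)$ of
$$n_jv_j+n_kv_k=g,\qquad \frac{v_j^2}{\lambda_j}+\frac{v_k^2}{\lambda_k}=h.$$
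As there are exactly two solutions, $n_j$ and $n_k$ are not both zero. Say $n_k\ne0$. Eliminating $v_k$ gives the equation
$$(n_j^2\lambda_j+n_k^2\lambda_k)\,v_j^2-2n_j\lambda_jg\,v_j+\lambda_j(g^2-n_k^2\lambda_kh)=0,$$
which has exactly two roots. Its discriminant is $4n_k^2\lambda_j\lambda_k\Delta$. Hence $N_i$ has no real point if and only if $\lambda_j\lambda_k\Delta<0$.

Suppose that no node is real. Taking $i=1,2,3$ in turn gives $\Delta(0,1)<0$, $\Delta(1,0)<0$ and $\Delta(-1,1)>0$. The points
$$[1:0],\qquad[\lambda_1(e):\lambda_2(e)],\qquad[0:1],\qquad[-1:1]$$
lie in this cyclic order on $\mathbb{RP}^1$, and $\Delta$ has the signs $-,+,-,+$ at them. Then $\Delta$ has at least four zeros on $\mathbb{RP}^1$, which is impossible for a nonzero quadratic form. So some $N_i$ consists of two real nodes. ∎
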